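# Superfluid Fraction of a Modulated 2D Bose Gas from Its Density Profile, beyond Mean Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The superfluid fraction tensor of a condensate in a two-dimensional lattice has recently been obtained from its *in situ* density ρ by solving the continuity equation. This method is exact in zero-temperature mean-field theory, but in general gives only an upper bound. We extend it to the next order in the coupling, for a smooth potential of any shape and depth, at zero or nonzero temperature. Starting from the N-body Hamiltonian, we prove that the correction is an explicit sum over Bogoliubov modes, which are fixed by the density profile and the interaction. For contact interactions and a short healing length, we evaluate this sum in closed form. Its quantum part is $(96\pi N)^{-1}\int(\boldsymbol v\cdot\nabla\ln\rho)^2\,d^2r$, where $\boldsymbol v$ is the superflow of unit mean velocity. At a given density, this part does not depend on the interaction strength.

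---

***Introduction–*** Two mechanisms reduce the superfluid fraction $f_s$ of a Bose fluid. Thermal excitations form a normal component [1], and a density modulation hinders the flow even at zero temperature [2]. Leggett bounded the second effect in terms of the density profile [2], and Saslow sharpened the upper bound by letting the phase vary in all directions [3]. In mean-field theory, Saslow's bound equals the superfluid fraction [4].

Atomic gases have turned these results into a measurement technique, first for a modulation along one axis [5]. Rabec *et al.* then applied Saslow's method to a triangular lattice and found agreement with a determination based on sound velocity and compressibility [6]. Their analysis assumes a pure condensate and leaves thermal effects aside.

The accuracy of density-based estimates has been studied numerically [7,8] and by expansion in a weak potential [9,10]. Fluctuation corrections to $f_s$ are known in tight-binding models [11] and in the low-temperature hydrodynamic regime [12]. Recent work on supersolids inserts a fluctuation-corrected density into Leggett's formula [13]. Closest to our subject, Saslow, Galli and Reatto formulated a tighter bound with a two-body phase, which requires three-body correlations and which they did not evaluate [14]. To our knowledge, the first correction to Saslow's formula has not been obtained for a continuous lattice of arbitrary depth.

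In this work, we determine this correction. We first write $f_s$ exactly in a gauge that removes the response of the condensate. We then take the weak-coupling limit, and obtain a formula whose error is $o(\tilde g)$ in the coupling $\tilde g$, whereas that of Saslow's formula is of order $\tilde g$. Finally, we reduce the correction to an integral over the density profile and apply it to optical lattices.

***Model–*** We set $\hbar=M=k_B=1$ and consider $N$ bosons at temperature $T\ge0$ in a fixed 2D box with periodic boundary conditions:

$$H=\sum_i\Big[\frac{\boldsymbol p_i^2}{2}+V(\boldsymbol r_i)\Big]+\frac{G}{N-1}\sum_{i<j}w(\boldsymbol r_i-\boldsymbol r_j).\tag{1}$$

Here $G>0$, and $V$ is any smooth potential. The interaction $w\geq0$ is smooth and even, with unit integral and nonnegative Fourier coefficients. The coupling is $\tilde g=G/(N-1)$, so $N\to\infty$ is the weak-coupling limit at fixed chemical potential and temperature.

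We denote the exact equilibrium density by $\rho$. In this limit $\rho/N$ tends to $n=\varphi^2$, where $\varphi>0$ is the normalized mean-field ground state.

Let $F(t)$ be the free energy, or the ground-state energy if $T=0$, after the substitution $\boldsymbol p_i\to\boldsymbol p_i+t\boldsymbol u$, with $\boldsymbol u$ a unit vector. The superfluid tensor $f_s$ and Saslow's tensor $g_s$ are defined by

$$N\,\boldsymbol u\cdot f_s\boldsymbol u=F''(0),\qquad N\,\boldsymbol u\cdot g_s[\rho]\boldsymbol u=\min_S\int\rho\,|\boldsymbol u+\nabla S|^2,\tag{2}$$

where $S$ is periodic. The tensor extracted from images in Ref. [6] is $g_s[\rho]$.

***Exact expression for the superfluid fraction–*** Take any smooth field $\boldsymbol v=\boldsymbol u+\nabla S$. The gauge transformation $\exp[it\sum_iS(\boldsymbol r_i)]$ maps the twisted Hamiltonian to

$$H+tJ+\frac{t^2}2\sum_i\boldsymbol v^2(\boldsymbol r_i),\qquad J=\frac12\sum_i(\boldsymbol v\cdot\boldsymbol p+\boldsymbol p\cdot\boldsymbol v)_i .$$

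Therefore

$$N\,\boldsymbol u\cdot f_s\boldsymbol u=\int\rho\,\boldsymbol v^2-\chi,\tag{3}$$

where $\chi\ge0$ is minus the second derivative at $t=0$ of the free energy of $H+tJ$. Dropping $\chi$ gives the known bound $f_s\le g_s[\rho]$ [3,15].

We keep $\chi$ and, from now on, choose $\boldsymbol v$ to solve the continuity equation $\nabla\cdot(n\boldsymbol v)=0$. On a one-body wave function $\varphi f$, the operator $J$ then acts as

$$\varphi f\mapsto-i\varphi\,Df,\qquad D=\boldsymbol v\cdot\nabla.$$

It annihilates $\varphi$, so only non-condensed atoms contribute to $\chi$.

***Superfluid fraction from the density profile–*** We use the scalar product $\langle f,f'\rangle=\int n\bar ff'$ on the space $\mathcal H$ of functions with $\int nf=0$. On this space $D$ is antisymmetric. We define

$$hf=-\frac1{2n}\nabla\cdot(n\nabla f),\qquad\kappa f=G\,w*(nf),\qquad k=h+2\kappa,$$

with $\kappa f$ projected onto $\mathcal H$. The Bogoliubov modes have frequencies $0<\omega_1\le\omega_2\le\dots$, real phase profiles $\theta_m$ and real density profiles $\eta_m$:

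$$h\theta_m=\omega_m\eta_m,\qquad k\eta_m=\omega_m\theta_m,\qquad\langle\theta_m,\eta_l\rangle=\delta_{ml}.\tag{4}$$

We set $D_{ml}=\langle\eta_m,D\theta_l\rangle$ and $\nu_m=\nu(\omega_m)$, where $\nu(\omega)=(e^{\omega/T}-1)^{-1}$.

Our first result is that, *for all fixed $V$, $w$, $G$ and $T\geq 0$,*

$$\boldsymbol u\cdot f_s\boldsymbol u=\boldsymbol u\cdot g_s[\rho]\boldsymbol u-\frac{\Delta}{N}+o\Big(\frac1N\Big),\tag{5}$$

*where*

$$\Delta=\frac14\sum_{m,l}\Big[(D_{ml}+D_{lm})^2\,\frac{1+\nu_m+\nu_l}{\omega_m+\omega_l}+(D_{ml}-D_{lm})^2\,\frac{\nu_l-\nu_m}{\omega_m-\omega_l}\Big].\tag{6}$$

For equal frequencies the last ratio means $-\nu'(\omega_m)$. The proof is given in the End Matter.

The first term of Eq. (6) describes the creation of pairs of excitations by the flow, and the second the scattering of thermal excitations. The potential $V$ does not appear in Eqs. (4) and (6), so the lattice need not be calibrated. Fluctuations also deform the density profile, but this effect is entirely contained in $g_s[\rho]$.

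We write $\Delta_0$ for the value of $\Delta$ at $T=0$. The End Matter also shows that the two-body bound of Ref. [14] lies below Saslow's by $\Delta_0/N+o(1/N)$. That bound is thus exact at this order.

***Closed form for a short healing length–*** When $w$ tends to a delta function at fixed $n$, the sum (6) converges to its value for $\kappa=Gn$, with no ultraviolet divergence (see Supplemental Material). For this contact interaction we introduce the local quantities

$$\mu=Gn(\boldsymbol r),\qquad\omega=\sqrt{e_q(e_q+2\mu)},\qquad\rho_{\rm L}(\boldsymbol r)=-\int\frac{d^2q}{(2\pi)^2}\,e_q\,\nu'(\omega),$$

where $e_q=q^2/2$ and $\rho_{\rm L}$ is Landau's normal density. The healing length $\xi=\mu^{-1/2}$ vanishes as $G\to\infty$.

Our second result is that, *for every fixed smooth profile $n>0$ and every $\tau>0$,*

$$\Delta=\frac1{96\pi}\int(\boldsymbol v\cdot\nabla\ln n)^2+\int\rho_{\rm L}\,\boldsymbol v^2+o\Big(1+\frac{T^3}{G^2}\Big)\tag{7}$$

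*as $G\to\infty$, uniformly for $0\le T\le\tau G$.*

The modulation need not be weak. The first term is independent of $G$ and is positive unless $\boldsymbol u\cdot\nabla n\equiv0$. The second is of order $T^3/G^2$. For a gas modulated along $\boldsymbol u$, the remainder is therefore small compared with their sum. Both terms involve the flow $\boldsymbol v$ that Saslow's method already computes.

The thermal term is what a local two-fluid picture suggests, and Eq. (7) establishes its validity. It matters only when thermal phonons are much shorter than the lattice period, the regime opposite to that of Ref. [12].

The quantum term comes from the shear of the flow, which distorts the pair correlations of the gas. Gradient terms of this kind are expected from the $q^2$ behavior of the transverse current response of a superfluid [16]. Here the coefficient is a pure number.

***Application to optical lattices–*** In the correction terms we now write $\rho$ for its leading value $Nn$.

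For a modulation along $x$ only, Leggett's upper and lower bounds both equal $g_s$, and $v=g_s\rho_0/\rho$, with $\rho_0$ the mean density. Consider $\rho=\rho_0(1+a\cos k_Lx)$ with $|a|<1$, for which $g_s=\sqrt{1-a^2}$. The average of $\sin^2x/(1+a\cos x)^4$ is $\frac12(1-a^2)^{-5/2}$. At $T=0$ we thus find

$$g_s-f_s\simeq\frac{k_L^2}{192\pi\rho_0}\,\frac{a^2}{(1-a^2)^{3/2}}.\tag{8}$$

Leggett's lower bound is known not to hold in general [8,9]. Equation (8) gives the amount by which it fails at weak coupling. The relative deviation grows as $g_s^{-4}$ with the modulation.

For a triangular lattice of period $d$, in a box with the same symmetry, the quadratic form $\Delta$ is isotropic. Suppose that the density consists of three waves of small relative amplitude $a$ and wave number $k_L=4\pi/(\sqrt3d)$. To lowest order, $1-g_s=3a^2/4$, and the average of $(\boldsymbol v\cdot\nabla\ln\rho)^2$ is $3a^2k_L^2/4$. At $T=0$ this gives

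$$\frac{g_s-f_s}{1-g_s}\simeq\frac{\pi}{18\,\rho_0d^2}.\tag{9}$$

For the values $\rho_0=51\,\mu{\rm m}^{-2}$ and $d=6\,\mu$m of Ref. [6], this ratio is about $10^{-4}$.

The thermal term can be much larger. Since $de_q/d\omega\le\omega/\mu$, we have

$$\frac{\rho_{\rm L}}{\rho}\le\frac{3\zeta(3)}{2\pi}\,\tilde g\,\Big(\frac T\mu\Big)^3.$$

For $\tilde g=0.158$, $\mu=45$ nK and $T=20$ nK, the upper limit on the temperature in Ref. [6], the right-hand side is $0.8\%$.

These numbers are estimates for shallow lattices, as $k_L\xi\approx0.4$ in that experiment. Its deepest lattices nearly empty part of each cell and require Eq. (6), which we have not evaluated numerically.

***Conclusion and perspectives–*** We have carried the determination of the superfluid tensor from the density profile one order beyond mean field, including both quantum and thermal fluctuations. The small coefficient $1/96\pi$ helps explain why the uncorrected method works so well.

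Our results are asymptotic. They hold in a fixed box, with the limits of weak coupling, zero range and short healing length taken in that order, and we do not prove uniformity in the box size. They do not cover supersolids, whose mean-field ground state is degenerate. Equations (7)–(9) could be tested by quantum Monte Carlo, which gives $f_s$ and $\rho$ in the same calculation.

### References

[1] L. Landau, Phys. Rev. **60**, 356 (1941).

[2] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970); J. Stat. Phys. **93**, 927 (1998).

[3] W. M. Saslow, Phys. Rev. Lett. **36**, 1151 (1976).

[4] N. Sepúlveda, C. Josserand, and S. Rica, Eur. Phys. J. B **78**, 439 (2010); P. B. Blakie, J. Phys. B **57**, 115301 (2024).

[5] G. Chauveau *et al.*, Phys. Rev. Lett. **130**, 226003 (2023); J. Tao, M. Zhao, and I. B. Spielman, Phys. Rev. Lett. **131**, 163401 (2023).

[6] F. Rabec *et al.*, arXiv:2511.04575.

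[7] D. Pérez-Cruz, G. E. Astrakharchik, and P. Massignan, Phys. Rev. A **111**, L011302 (2025); arXiv:2603.29603.

[8] L. Pizzino, H. Pan, T. Giamarchi, and H. Yao, arXiv:2512.14346.

[9] G. Orso and S. Stringari, Phys. Rev. A **109**, 023301 (2024); S. Koshida and Y. Kato, arXiv:1605.03686.

[10] C. A. Müller, arXiv:2602.21380.

[11] A. M. Rey *et al.*, arXiv:cond-mat/0210550.

[12] V. Berger, N. Prokof'ev, and B. Svistunov, arXiv:2605.00274.

[13] L. Tsaloukidis, M. Grossklags, L. Salasnich, and A. Mendoza-Coto, arXiv:2610.34299.

[14] W. M. Saslow, D. E. Galli, and L. Reatto, arXiv:cond-mat/0612464.

[15] A. Paramekanti, N. Trivedi, and M. Randeria, Phys. Rev. B **57**, 11639 (1998).

[16] F. Dalfovo and S. Stringari, arXiv:cond-mat/9210021; D. T. Son and M. Wingate, Ann. Phys. **321**, 197 (2006).

[17] M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, Commun. Pure Appl. Math. **68**, 413 (2015), arXiv:1211.2778.

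[18] R. Seiringer, Commun. Math. Phys. **306**, 565 (2011).

[19] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Sec. VII.4.

[20] M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge, 1999), Chaps. 7–9; M. Zworski, *Semiclassical Analysis* (AMS, 2012).

---

## End Matter

### Weak-coupling limit of the current response

We first prove that $\chi\to\Delta$. In this subsection and the next two, the constants $C,c>0$ are independent of $N$.

We use Theorem 2.2 of Ref. [17], which allows a general one-body operator in Eq. (1). For bounded $w$, it applies under two conditions:

- The mean-field functional has a minimizer $\varphi$, unique up to a phase, with a strictly positive Hessian.
- With $e_{\rm H}$ the mean-field energy per particle, $H-Ne_{\rm H}\ge c\sum_ih_i-C$, where the mean-field operator $h$ has a gap above $\varphi$.

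Then each min-max eigenvalue of $H-Ne_{\rm H}$ converges to the corresponding one of the Bogoliubov Hamiltonian $\mathbb H$. The eigenvectors, viewed in the Fock space of particles orthogonal to $\varphi$, converge along subsequences in the energy norm of $\mathbb H$. This norm controls the number $\mathcal N$ of such particles.

We apply the theorem to $H+tJ$. On $\mathcal H$,

$$|\langle f,Df\rangle|\le C\|f\|\,\|h^{1/2}f\|\le C\langle f,hf\rangle .$$

Hence $h_t=h-itD\ge h/2$ for real $|t|\le t_0$, with $t_0$ independent of $N$. We extend $h_t$ by zero on constants. For a normalized $\psi=\varphi f$, the mean-field functional of $H+tJ$ is

$$e_{\rm H}+\langle f,h_tf\rangle+\frac G2\int(|\psi|^2-n)\;w*(|\psi|^2-n).$$

Its minimizer is therefore $\varphi$ for all these $t$, and it is unique and nondegenerate.

Next, as in Ref. [18], we expand the inequality $\int\varrho\;w*\varrho\ge0$ for $\varrho=\sum_i\delta_{\boldsymbol r_i}-(N-1)n$. This gives

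$$H+tJ-Ne_{\rm H}\ge\sum_i(h_t)_i-Gw(0)\ge\frac12\sum_ih_i-C.\tag{10}$$

Both conditions hold. The limiting Hamiltonian is $\mathbb H+t\mathbb J$, where $\mathbb J$ is the second quantization of $-iD$. It remains to exchange the limit with two derivatives in $t$.

For $T>0$, let $Z_N(t)={\rm Tr}\,e^{-(H+tJ-Ne_{\rm H})/T}$. By Eq. (10) and the min-max principle, its terms are dominated by those of an ideal Bose gas on $\mathcal H$ with one-body Hamiltonian $h/2$, whose partition function is finite. Thus $Z_N(t)\to{\rm Tr}\,e^{-(\mathbb H+t\mathbb J)/T}$ for real $|t|\le t_0$. The same domination shows that, at $t=0$, the Gibbs state converges in trace norm and $\langle H\rangle-Ne_{\rm H}$ stays bounded. For complex $|t|<t_0$, the function $Z_N$ is analytic, and the Trotter formula with Hölder's inequality gives $|Z_N(t)|\le Z_N({\rm Re}\,t)\le C$.

For $T=0$, let $E_0$ be the ground-state energy. Equation (10) gives $\pm J\le C(H-E_0+1)$, and the gap of $H$ tends to $\omega_1>0$. The lowest eigenvalue of $H+tJ-Ne_{\rm H}$ is then analytic and uniformly bounded in a disk independent of $N$ [19].

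In both cases, Vitali's theorem implies that the derivatives at $t=0$ converge. Hence $\chi$ tends to the static susceptibility of $\mathbb J$ for the Hamiltonian $\mathbb H$.

To compute it, write the annihilation field as $(\hat x+i\hat p)/\sqrt2$. Up to a constant in $\mathbb H$,

$$\mathbb H=\tfrac12\langle\hat p,h\hat p\rangle+\tfrac12\langle\hat x,k\hat x\rangle,\qquad\mathbb J=\langle\hat x,D\hat p\rangle.$$

We substitute $\hat x=\sum_m\eta_m(b_m+b_m^\dagger)/\sqrt2$ and $\hat p=\sum_m\theta_m(b_m-b_m^\dagger)/(i\sqrt2)$. Then $\mathbb H=\sum_m\omega_mb_m^\dagger b_m+{\rm const}$, and

$$\mathbb J=\frac i4\sum_{m,l}(D_{ml}+D_{lm})(b_m^\dagger b_l^\dagger-b_mb_l)-\frac i2\sum_{m,l}(D_{ml}-D_{lm})\,b_m^\dagger b_l .$$

Second-order perturbation theory applies because $\mathbb J$ is form-bounded by $\mathbb H$, and it gives Eq. (6).

### Saslow tensor of the exact density

By Eq. (3), Eq. (5) follows if $\int\rho\boldsymbol v^2-N\boldsymbol u\cdot g_s[\rho]\boldsymbol u\to0$. For periodic $S'$, the continuity equation gives

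$$\int\rho|\boldsymbol v+\nabla S'|^2-\int\rho\boldsymbol v^2=2\int(\rho-Nn)\,\boldsymbol v\cdot\nabla S'+\int\rho|\nabla S'|^2.$$

Completing the square, we obtain

$$0\le\int\rho\boldsymbol v^2-N\boldsymbol u\cdot g_s[\rho]\boldsymbol u\le\int\frac{(\rho-Nn)^2}{\rho}\,\boldsymbol v^2.\tag{11}$$

*Numerator.* Let $\gamma$ be the one-body density matrix and $Q$ the projector orthogonal to $\varphi$. Set $\gamma_+=Q\gamma Q$, with density $\rho_+$, and $\alpha=N^{-1/2}Q\gamma\varphi$. Then

$$\rho-Nn=2\sqrt N\varphi\,{\rm Re}\,\alpha+\rho_+-\langle\mathcal N\rangle n.$$

Equation (10) bounds ${\rm Tr}(1-\nabla^2)\gamma_+$. By the Sobolev embedding $H^1\subset L^4$, the density $\rho_+$ is bounded in $L^2$. The Cauchy–Schwarz inequality gives $|\alpha\rangle\langle\alpha|\le\gamma_+$, so $\alpha$ is bounded in $H^1$.

The component of $\alpha$ on a fixed mode with annihilator $\hat a$ is $\langle\sqrt{1-\mathcal N/N}\,\hat a\rangle$. Since the state converges and $\langle\mathcal N\rangle$ is bounded, this tends to the Bogoliubov expectation of $\hat a$, which vanishes by parity. By compactness, $\alpha\to0$ in $L^2$. Hence $\int(\rho-Nn)^2=o(N)$.

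*Denominator.* Let $\beta=1/T$, or $\beta=1$ if $T=0$. The potential terms involving any one particle sum to at most $C$ in modulus. By the Feynman–Kac formula, the unsymmetrized kernel of $e^{-\beta H}$ therefore equals, within factors $e^{\pm C\beta}$, the free heat kernel of that particle times a kernel for the others.

The free heat kernel on the torus lies between two positive constants. Moving one argument of the full kernel thus changes it by a bounded factor. The same holds for the symmetrized kernel, and for the positive ground state $\Psi\propto e^{-\beta H}\Psi$. It follows that $\rho(\boldsymbol r)\le C\rho(\boldsymbol r')$ for all $\boldsymbol r,\boldsymbol r'$, so $\rho\ge cN$.

The right-hand side of Eq. (11) tends to zero, which proves Eq. (5).

### Optimality of the two-body phase

At $T=0$, the trial state $\Psi e^{it\Theta}$ gives $N\boldsymbol u\cdot f_s\boldsymbol u\le\langle\sum_i|\boldsymbol u+\nabla_i\Theta|^2\rangle$. We choose the two-body phase

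$$\Theta=\sum_iS(\boldsymbol r_i)+\frac12\sum_{m,l\le m_0}U_{ml}\,X[\theta_m]X[\theta_l],\qquad X[f]=\frac1{\sqrt{2N}}\sum_if(\boldsymbol r_i),$$

with $U$ symmetric and $\boldsymbol u+\nabla S=\boldsymbol v$.

For bounded real $f\in\mathcal H$, convergence in the energy norm implies that $X[f]\Psi$ tends to $\langle f,\hat x\rangle$ applied to the Bogoliubov vacuum. For any bounded $f$, the operator $N^{-1}\sum_if(\boldsymbol r_i)$ is bounded and tends strongly to $\int nf$. The trial value minus $\int\rho\boldsymbol v^2$ therefore tends to

$$\sum_{m,l\le m_0}\Big[\frac12U_{ml}(D_{ml}+D_{lm})+\frac14U_{ml}^2(\omega_m+\omega_l)\Big].$$

We take $U_{ml}=-(D_{ml}+D_{lm})/(\omega_m+\omega_l)$. As $m_0\to\infty$ the sum tends to $-\Delta_0$, which matches Eq. (5).

### Limit of short healing length

We now prove Eq. (7). Here $\kappa=Gn$ and $G\ge1$, and constants depend only on $n$, the box and $\tau$.

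*Matrix elements.* The functions $\hat\theta_m=\theta_m/\sqrt{\omega_m}$ are orthonormal for the quadratic form of $h$, and the functions $\hat\eta_m=\eta_m/\sqrt{\omega_m}$ for that of $k$. Since $k\ge cG$, the matrix $A_{ml}=\langle\hat\eta_m,D\hat\theta_l\rangle$ satisfies $\|A\|^2\le C/G$.

Let $\dot h=[h,D]$, $\dot\kappa=[\kappa,D]$ and $\dot k=\dot h+2\dot\kappa$. Integrating by parts with $\nabla\cdot(n\boldsymbol v)=0$ gives, for real $f,f'$,

$$\langle f,\dot hf'\rangle=\int n\,\partial_iv_j\,\partial_if\,\partial_jf',\qquad\langle f,\dot\kappa f'\rangle=G\int n^2(\nabla\cdot\boldsymbol v)ff'.$$

Thus $\pm\dot h\le Ch$ and $\pm\dot\kappa\le C\kappa$. From Eq. (4),

$$B_{ml}\equiv(\omega_m+\omega_l)(A_{ml}+A_{lm})=\langle\hat\theta_m,\dot h\hat\theta_l\rangle-\langle\hat\eta_m,\dot k\hat\eta_l\rangle,\tag{12}$$

so that $\|B\|\le C$. Equation (6) becomes

$$\Delta_0=\frac14\sum_{m,l}\frac{\omega_m\omega_l}{(\omega_m+\omega_l)^3}B_{ml}^2,\tag{13}$$

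$$\Delta-\Delta_0=\frac T4\sum_{m,l,\pm}(A_{ml}\pm A_{lm})^2\,W_\pm,\qquad W_\pm=\frac{\omega_m\omega_l(\nu_l\pm\nu_m)}{T(\omega_m\pm\omega_l)}.\tag{14}$$

*Semiclassical sums.* We take the energy scale $\Lambda=G$ for Eq. (13) and $\Lambda=T$ for Eq. (14), and set $\varepsilon=\sqrt G/\Lambda$ and $\lambda=\Lambda/G$. On the full weighted space, constants included, we define

$$K=\frac{h+2Gn}G=2n+\lambda^2\varepsilon^2h,\qquad P=K^{1/2}\,\varepsilon^2h\,K^{1/2}.$$

Apart from one zero mode, $P$ has the orthonormal eigenbasis $z_m=(GK)^{1/2}\hat\eta_m$, with eigenvalues $(\omega_m/\Lambda)^2$. Moreover $\hat\theta_m=(GK)^{1/2}z_m/\omega_m$ up to an additive constant, which $D$ and $\dot h$ annihilate. In this basis,

$$\sqrt G A=K^{-1/2}\,\varepsilon D\,K^{1/2}P^{-1/2},$$

and, for $\Lambda=G$,

$$B=P^{-1/2}K^{1/2}\,\varepsilon^2\dot h\,K^{1/2}P^{-1/2}-K^{-1/2}\,\varepsilon^2\dot k\,K^{-1/2}.$$

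We use the standard semiclassical calculus with small parameter $\varepsilon$ [20]. The class of semiclassical operators is closed under products, under powers of positive elliptic operators, and under smooth compactly supported functions of self-adjoint elliptic operators. Principal symbols follow the same operations. When such a cutoff function is present, the trace equals the phase-space integral of the principal symbol, up to $O(\varepsilon^{-1})$.

These estimates are uniform for bounded $\lambda$. Indeed, with $\zeta=\varepsilon q$, the operators $K$ and $1+P$ are uniformly elliptic for the order functions $1+\lambda^2\zeta^2$ and $(1+\zeta^2)(1+\lambda^2\zeta^2)$.

Let $Y$ be $B$ or $\sqrt G(A\pm A^{\mathsf T})$, and let $W$ be continuous with compact support in $(0,\infty)^2$. As $\varepsilon\to0$,

$$\sum_{m,l}W\Big(\frac{\omega_m}\Lambda,\frac{\omega_l}\Lambda\Big)Y_{ml}^2=\int\frac{d^2r\,d^2q}{(2\pi)^2}\,W\Big(\frac\omega\Lambda,\frac\omega\Lambda\Big)|Y(\boldsymbol r,\boldsymbol q)|^2+o(\varepsilon^{-2}).\tag{15}$$

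For a smooth product $W_1W_2$, the left-hand side is ${\rm Tr}[W_1(\sqrt P)\,Y\,W_2(\sqrt P)\,Y^\dagger]$. The cutoffs absorb the factors $P^{-1/2}$, and the calculus gives Eq. (15). A general $W$ follows by uniform approximation, since $\|Y\|\le C$ and only $O(\varepsilon^{-2})$ modes contribute.

The principal symbols are

$$A(\boldsymbol r,\boldsymbol q)=\frac{i\boldsymbol q\cdot\boldsymbol v}{\omega},\qquad B(\boldsymbol r,\boldsymbol q)=\frac{q_iq_j\partial_iv_j}{e_q}-\frac{q_iq_j\partial_iv_j+2\mu\nabla\cdot\boldsymbol v}{e_q+2\mu}=\frac{4\mu}{e_q+2\mu}\,\frac{q_i\sigma_{ij}q_j}{q^2},$$

where $\sigma_{ij}=\partial_iv_j-\frac12\delta_{ij}\nabla\cdot\boldsymbol v$ is the shear rate. The Supplemental Material shows that frequencies far from $\Lambda$ are uniformly negligible, so Eq. (15) applies to the weights in Eqs. (13) and (14).

*Quantum term.* The angular average of $(q_i\sigma_{ij}q_j/q^2)^2$ is $\sigma_{ij}\sigma_{ij}/4$. Therefore

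$$\Delta_0\to\int\frac{d^2r\,d^2q}{(2\pi)^2}\frac{B^2}{32\,\omega}=\int d^2r\,\frac{\sigma_{ij}\sigma_{ij}}{16\pi}\int_0^\infty\frac{\mu^2\,de}{e^{1/2}(e+2\mu)^{5/2}}=\frac1{48\pi}\int\sigma_{ij}\sigma_{ij},$$

because the energy integral equals $1/3$ for every $\mu$.

Since $\boldsymbol v$ is periodic and irrotational, $\int\sigma_{ij}\sigma_{ij}=\frac12\int(\nabla\cdot\boldsymbol v)^2$. The continuity equation gives $\nabla\cdot\boldsymbol v=-\boldsymbol v\cdot\nabla\ln n$, and we obtain the first term of Eq. (7). It vanishes only if $\boldsymbol v=\boldsymbol u$, that is, if $\boldsymbol u\cdot\nabla n\equiv0$.

*Thermal term.* The symbol of $A+A^{\mathsf T}$ vanishes, and that of $A-A^{\mathsf T}$ is $2i\boldsymbol q\cdot\boldsymbol v/\omega$. If $T^2/G\to\infty$, Eq. (15) gives

$$\Delta-\Delta_0=-\int\frac{d^2r\,d^2q}{(2\pi)^2}(\boldsymbol q\cdot\boldsymbol v)^2\,\nu'(\omega)+o\Big(\frac{T^3}{G^2}\Big)=\int\rho_{\rm L}\boldsymbol v^2+o\Big(\frac{T^3}{G^2}\Big).$$

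If $T^2/G$ stays bounded, both $\Delta-\Delta_0$ and $\int\rho_{\rm L}\boldsymbol v^2$ are $O(T^3/G^2)=o(1)$ (see Supplemental Material). Every sequence with $G\to\infty$ and $T\le\tau G$ has a subsequence of one of these two types. This proves Eq. (7) with the stated uniformity.

---

## Supplemental Material

### Bounds on the Bogoliubov modes

Define $\Omega>0$ on $\mathcal H$ by $\Omega^{-2}=h^{-1/2}k^{-1}h^{-1/2}$, and let $y_m$ be its real orthonormal eigenvectors. The solutions of Eq. (4) are

$$\theta_m=\omega_m^{1/2}h^{-1/2}y_m,\qquad\eta_m=\omega_m^{-1/2}h^{1/2}y_m,\qquad \Omega y_m=\omega_m y_m .$$

Since $k\ge h$ and the square root is operator monotone, $\Omega\ge h$. The $m$th eigenvalue of $h$ is at least $cm$. Hence

$$\omega_m\ge cm,\qquad\sum_m|\langle\eta_m,f\rangle|^2\le\|f\|^2,\qquad\|\eta_m\|\le1.\tag{S1}$$

Equation (4) implies $(h+\omega_m)(\theta_m-\eta_m)=2\kappa\eta_m$. With $\|\kappa\|\le G\max n$, this gives

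$$\|h^{1/2}(\theta_m-\eta_m)\|^2\le CG^2/\omega_m.\tag{S2}$$

These bounds are uniform in $w$. For the contact interaction, $k\ge cG$ also gives

$$\omega_m^2\ge cGm.\tag{S3}$$

Finally, integrating $-\nu'(\omega)\le CTe^{-\omega/2T}/\omega^2$ yields

$$0\le W_\pm\le Ce^{-\min(\omega_m,\omega_l)/2T}.\tag{S4}$$

### Contact limit

We fix $n$, $G$ and $T$, and let $w\to\delta$. We first show that the series (6) converges uniformly in $w$.

By the antisymmetry of $D$, we have $D_{ml}+D_{lm}=R_{ml}+R_{lm}$, with $R_{ml}=\langle\eta_m,D(\theta_l-\eta_l)\rangle$. Equations (S1) and (S2) give $\sum_mR_{ml}^2\le C/l$. The terms of $\Delta_0$ with $\max(m,l)>m_0$ therefore sum to at most

$$C\sum_l\frac1{l\,\max(l,m_0)},$$

which tends to zero as $m_0\to\infty$.

For the thermal terms with $l\ge m$, we use

$$(D_{ml}-D_{lm})^2\le2(D_{ml}+D_{lm})^2+8D_{lm}^2,\qquad\sum_lD_{lm}^2\le\|D\theta_m\|^2\le C\omega_m .$$

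By Eq. (S4), their tail is at most a constant times the previous bound, plus $C/m_0$.

It remains to pass to the limit in each term. The operator $\kappa$ is bounded and converges strongly, and $h^{-1/2}$ is compact, so $\Omega^{-2}$ converges in norm. The frequencies converge, and along a subsequence the $y_m$ converge to an eigenbasis of the limit. Then $\theta_m$ converges in $H^1$ and $\eta_m=\omega_mk^{-1}\theta_m$ converges in $L^2$, so each $D_{ml}$ converges. Since $\Delta$ does not depend on the choice of eigenbasis, it tends to its contact value.

### Removal of the frequency cutoffs

We return to the contact interaction, with constants independent of $G$ and $T$. For small $s>0$, we bound the terms in which a frequency lies outside $[s\Lambda,\Lambda/s]$.

*Quantum term.* The weight in Eq. (13) is at most $1/(\omega_m+\omega_l)$. By $\|B\|\le C$ and Eq. (S3), the terms with a frequency below $sG$ contribute at most

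$$C\sum_{\omega_m<sG}\omega_m^{-1}\le Cs.$$

For high frequencies, set $E=G/\sqrt s$. If $\omega_m\le E$ and $\omega_l>G/s$, the weight is at most $Es^2/G^2$, and there are at most $CE$ values of $m$. These terms contribute at most $Cs$.

If both frequencies exceed $E$, we rewrite Eq. (12) as

$$B_{ml}=\langle\hat\theta_m-\hat\eta_m,\dot h\hat\theta_l\rangle+\langle\hat\eta_m,\dot h(\hat\theta_l-\hat\eta_l)\rangle-2\langle\hat\eta_m,\dot\kappa\hat\eta_l\rangle.$$

We apply Bessel's inequality for the forms of $h$ and $k\ge h$, together with Eqs. (S1) and (S2):

- The squares of the first term sum over $l$ to at most $CG^2/\omega_m^2$.
- The squares of the second sum over $m$ to at most $CG^2/\omega_l^2$.
- The squares of the third sum over $l$ to at most $C\langle\hat\eta_m,\kappa\hat\eta_m\rangle\le CG/\omega_m$.

The contribution of this region is thus at most

$$C\sum_{\omega_m>E}\Big(\frac{G^2}{\omega_m^3}+\frac G{\omega_m^2}\Big)\le C\sqrt s .$$

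The total cutoff error in Eq. (13) is $O(\sqrt s)$, uniformly in $G$.

*Thermal term.* Equation (S3) gives

$$\sum_m\Big(1+\frac{\omega_m^2}{T^2}\Big)e^{-\omega_m/2T}\le C\,\frac{T^2}G.\tag{S5}$$

With Eq. (S4) and $\|A\|^2\le C/G$, this shows that $0\le\Delta-\Delta_0\le CT^3/G^2$. At most $Cs^2T^2/G$ modes lie below $sT$, so the terms involving them contribute at most $Cs^2T^3/G^2$.

For high frequencies, we note that $\omega_lA_{ml}=-\langle D\hat\eta_m,k\hat\eta_l\rangle$. Bessel's inequality and elliptic regularity give

$$\sum_l\omega_l^2A_{ml}^2\le\|k^{1/2}D\hat\eta_m\|^2\le C\big(\|h\hat\eta_m\|^2+G\langle\hat\eta_m,h\hat\eta_m\rangle\big).$$

The right-hand side is controlled by the identity

$$\omega_m^2\|\hat\eta_m\|^2=\langle h\hat\eta_m,k\hat\eta_m\rangle=\|h\hat\eta_m\|^2+G\int n^2|\nabla\hat\eta_m|^2-\frac G4\int\hat\eta_m^2\,\nabla^2(n^2).$$

Since $\|\hat\eta_m\|^2\le C/G$ and $\omega_m^2\ge cG$, we obtain $\sum_l\omega_l^2A_{ml}^2\le C\omega_m^2/G$. The same bound holds for $\sum_l\omega_l^2A_{lm}^2$, because $A_{lm}=B_{ml}/(\omega_m+\omega_l)-A_{ml}$.

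By Eqs. (S4) and (S5), the terms with $\omega_l\ge\omega_m$ and $\omega_l>T/s$ then contribute at most

$$CT\sum_me^{-\omega_m/2T}\,\frac{s^2}{T^2}\,\frac{\omega_m^2}G\le Cs^2\,\frac{T^3}{G^2}.$$

The tails of $\int\rho_{\rm L}\boldsymbol v^2$ obey the same bounds, since $de_q/d\omega\le\omega/\mu$. Taking $\varepsilon\to0$ in Eq. (15) and then $s\to0$ removes the cutoffs in both terms.
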